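\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\renewcommand\thelemma{S.\arabic{lemma}}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newtheorem{algorithm}{Algorithm}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\dd}{\mathrm d}
\newcommand{\calK}{\mathcal K}
\newcommand{\calR}{\mathcal R}
\newcommand{\ind}{\mathbf 1}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{A short proof of sure spot support screening\\ in continuous-time regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Zhu's theorem that partial-residual iterative screening retains the support of a spot regression coefficient. The original proof counts the screening updates by sorting the missing coefficients into dyadic groups and running a nested induction. We replace that argument by one elementary integral. It shows that $16s/\phi_-$ updates suffice for $s$ active variables and smallest sparse eigenvalue $\phi_-$, which also removes a logarithmic factor from the theorem. The uniform correlation bound on which the theorem rests is derived from one exponential moment and one pathwise inequality for truncated increments.
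\end{abstract}

\noindent\textit{MSC.} Primary 62G08, 62J05. Secondary 41A46, 60G44.\\
\textit{Keywords.} Continuous-time regression, sure screening, orthogonal matching pursuit, spot correlation.

\section{Introduction}

When a regression between semimartingales is examined at a single instant, only a short window of increments is informative, and the covariates may far outnumber those increments. For this setting, Zhu \cite{Zhu} proposed partial-residual spot iterative screening (PR-SISIS), a forward procedure in the tradition of \cite{FanLv,Wang} that reselects its window at every update. The main result of that paper, \cite[Theorem~4]{Zhu}, states that the final list contains the spot regression support with high probability. We give a simpler proof of this theorem and of the estimates that lead to it.

Forward selection with a nearly maximal residual correlation is known as weak orthogonal matching pursuit. Zhang \cite{Zhang} proved that orthogonal matching pursuit with unit-norm covariates captures $s$ active variables in $O\{(s/\phi_-)\log(20\phi_+/\phi_-)\}$ steps, where $\phi_-$ and $\phi_+$ are lower and upper sparse eigenvalues. That proof uses dyadic groups of coefficients and an induction on the number of missing variables. It is presented in \cite{FoucartRauhut}, carried to Banach spaces in \cite{LivshitzTemlyakov}, and adapted to PR-SISIS in \cite{Zhu}. The simplest earlier proof we know of a linear count is due to Cohen, Dahmen and DeVore \cite{CDD}. It still proceeds by induction over sparsity levels, with a case distinction, and it assumes a small restricted isometry constant, whereas screening must allow every $\phi_->0$. Upper and lower bounds for support recovery that agree up to logarithmic factors appear in \cite{Somani}.

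Our first contribution is a count that needs no sorting, grouping, induction or upper eigenvalue. We bound the squared residual by a sum of one-variable functions of the current score, with one summand for each active coefficient. The number of steps is then bounded by an integral, to which every coefficient contributes the same amount, whatever its size. For exact greedy selection the result is $4s/\phi_-$ steps. We have not found this bound in the literature. It shows that the logarithm, which Zhang \cite{Zhang} conjectured to be necessary, can be dropped in the noiseless least-squares case.

The two residual inequalities from which we start are known. They are used in \cite{DeVoreTemlyakov,SSZ,Zhang}, and they appear side by side in the proof of \cite[Theorem~2.1]{Ing}. Bounding a running time by integrating the reciprocal of the progress is also a familiar device, called variable drift in \cite{Lengler}. What we add is the coordinatewise majorant that makes this integral explicit.

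Our second contribution is a shorter proof of the uniform correlation bound \cite[Theorem~1]{Zhu}. We treat the truncated increments \cite{Mancini,JacodProtter} as a perturbation of the continuous martingale increments. One inequality covers the drift and jumps of all sizes, and one application of Markov's inequality covers all windows. The window comparison is Lepski's argument \cite{Lepski}. The perturbation bound for the scores condenses that of \cite{Zhu}, and the passage from sample scores to a weak population algorithm follows \cite{IngLai,Zhu}. No result of these papers is assumed. The minimax lower bound in \cite{Zhu} is a separate statement and is not treated here.

Section~\ref{sec:model} fixes the model and the procedure, Section~\ref{sec:theory} states the results, and Section~\ref{sec:conclusions} closes the main text. The Supplement below contains every proof. The counting argument is in Section~\ref{sec:proof-count} and can be read on its own.

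We write $p=p_n$ for the number of covariates and put $\bar p=p+1$. Index sets used as subscripts select subvectors and submatrices. The largest absolute entry of a matrix is $\norm{\cdot}_{\max}$, the Euclidean norm is $\norm{\cdot}$, and $y_+=\max(y,0)$. Limits refer to $n\to\infty$, and $C$ is a constant, independent of $n$, that may differ between occurrences.

\section{Model and screening procedure}\label{sec:model}

The model and the algorithm are those of \cite{Zhu}.

\subsection{Model and spot target}

An It\^o semimartingale $Z=(X^\top,Y)^\top$ in $\mathbb R^{\bar p}$ is observed at the times $i\Delta_n$, $0\le i\le n$, where $\Delta_n=1/n$. Its increments are denoted by $\Delta_i^nZ$. It has the representation
\[
Z_t=Z_0+\int_0^tb_s\,\dd s+Z^c_t
+(\delta\ind_{\{\norm{\delta}_\infty\le1\}})\star(\mu-\nu)_t
+(\delta\ind_{\{\norm{\delta}_\infty>1\}})\star\mu_t .
\]
Here $Z^c$ is a continuous local martingale with covariance density $\Sigma_t$, the coefficient $\delta(t,z)$ is predictable, and $\mu$ is a Poisson random measure with compensator $\nu(\dd t,\dd z)=\dd t\,\lambda(\dd z)$. The response satisfies
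\[
\dd Y_t=\beta_{t-}^\top\dd X_t+\dd\varepsilon_t,\qquad \langle X^c,\varepsilon^c\rangle=0,
\]
where $\beta$ is adapted and c\`adl\`ag and $\varepsilon$ is an It\^o semimartingale.

Fix $\tau\in(0,1)$, and suppose that $\Sigma$ is c\`adl\`ag with positive diagonal on a right neighborhood of $\tau$. Write the correlation matrix of $\Sigma_\tau$ and the standardized coefficients as
\[
\calR=\begin{pmatrix}R&r\\ r^\top&1\end{pmatrix},\qquad
\theta_j=\beta_{j,\tau}\bigl(\Sigma_{jj,\tau}/\Sigma_{YY,\tau}\bigr)^{1/2}.
\]
Orthogonality and right continuity give $\Sigma_{XY,\tau}=\Sigma_{XX,\tau}\beta_\tau$, that is,
\begin{equation}\label{eq:identification}
r=R\theta .
\end{equation}
The target is $S=\supp(\beta_\tau)=\supp(\theta)$. All of these objects may be random.

\subsection{Local estimation and screening}

Let $\tau_n=\Delta_n\lceil n\tau\rceil$ and $I_k=\{\lceil n\tau\rceil+1,\dots,\lceil n\tau\rceil+k\}$. The window length $k$ ranges over a deterministic grid $\calK_n$ of $M_n$ positive integers, with extremes $k_{\min}$ and $k_{\max}=o(n)$. Fix $\alpha_0>0$ and $\varpi\in(0,1/2)$, and let $\vartheta_n=\Delta_n^\varpi$. Given possibly random scales $s_{j,n}$, set $\vartheta_{j,n}=\alpha_0s_{j,n}\vartheta_n$ and
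\[
\widetilde\Delta_i^nZ_j=\Delta_i^nZ_j\,\ind_{\{|\Delta_i^nZ_j|\le\vartheta_{j,n}\}},\qquad
\widehat\Sigma(k)=\frac1{k\Delta_n}\sum_{i\in I_k}\widetilde\Delta_i^nZ\,(\widetilde\Delta_i^nZ)^\top .
\]
With a variance floor $v_n>0$, the estimated correlations are
\[
\widehat\calR_{jj'}(k)=\frac{\widehat\Sigma_{jj'}(k)}{\{\widehat\Sigma_{jj}(k)\vee v_n\}^{1/2}\{\widehat\Sigma_{j'j'}(k)\vee v_n\}^{1/2}} .
\]
This matrix is positive semidefinite with diagonal entries at most one. Its blocks corresponding to $R$ and $r$ are $\widehat R(k)$ and $\widehat r(k)$.

For a deterministic $x=x_n\ge0$, put
\[
\Lambda=2\log(e\bar p)+\log(2M_n)+x,\qquad a_k=\sqrt{\Lambda/k}+\Lambda/k .
\]
For $A\subseteq\{1,\dots,p\}$ and a $\bar p\times\bar p$ matrix $H$, define the seminorm
\[
\norm{H}_A=\max\bigl\{|H_{jj'}|:\ j\le p,\ j'\in A\cup\{\bar p\}\bigr\}.
\]
It involves only the response column and the columns in $A$. The window attached to $A$ is
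\begin{equation}\label{eq:lepski}
\widehat k(A)=\max\bigl\{k\in\calK_n:\ \norm{\widehat\calR(k)-\widehat\calR(\ell)}_A\le C_{\mathrm L}(a_k+a_\ell)\ \text{ for all }\ell\in\calK_n,\ \ell\le k\bigr\}.
\end{equation}
For $j\notin A$, the population and sample scores are
\[
\zeta_{j\mid A}=r_j-R_{jA}R_{AA}^{-1}r_A,\qquad
\widehat\zeta_{j\mid A}=\widehat r_j-\widehat R_{jA}\widehat R_{AA}^{-1}\widehat r_A ,
\]
where the estimates use the window $\widehat k(A)$. The subtracted terms are zero when $A=\varnothing$.

\begin{algorithm}[PR-SISIS \cite{Zhu}]\label{alg}
Choose a cap $1\le q_n\le p$ and a block size $m_n\ge1$. Put $L_n=\lceil q_n/m_n\rceil$ and $A_0=\varnothing$. For $t=0,\dots,L_n-1$, do the following.
\begin{enumerate}
\item[(i)] If $A_t\ne\varnothing$ and $\widehat R_{A_tA_t}\{\widehat k(A_t)\}$ is singular, stop.
\item[(ii)] Otherwise form $A_{t+1}$ by adjoining the $\min\{m_n,q_n-|A_t|\}$ indices $j\notin A_t$ with the largest $|\widehat\zeta_{j\mid A_t}|$. Ties go to the smaller index.
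\end{enumerate}
The output $\widehat S_{\mathrm{PR}}$ is the last set formed.
\end{algorithm}

\section{Theoretical results}\label{sec:theory}

We begin with the estimation bounds, then give two deterministic propositions, and finally combine them. Remark~\ref{rem:comparison} checks that the hypotheses of \cite{Zhu} imply ours.

\subsection{Adaptive spot correlations}

Let $I^{\max}=[\tau_n,\tau_n+k_{\max}\Delta_n]$. The first two assumptions concern the process on this interval, and the third concerns the tuning.

\begin{assumption}\label{ass:jump}
Put $b'_t=b_t-\int\delta(t,z)\ind_{\{\norm{\delta(t,z)}_\infty\le1\}}\lambda(\dd z)$. For constants $0<K<\infty$ and $r_0\in[0,1)$, almost surely for $t\in I^{\max}$,
\[
\norm{b'_t}_\infty\le K,\qquad \max_j\Sigma_{jj,t}\le K,\qquad
\int\bigl(\norm{\delta(t,z)}_\infty^{r_0}\wedge1\bigr)\lambda(\dd z)\le K,
\]
with the convention $0^0=0$.
\end{assumption}

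\begin{assumption}\label{ass:smooth}
Put $\overline\Sigma(k)=(k\Delta_n)^{-1}\int_{\tau_n}^{\tau_n+k\Delta_n}\Sigma_s\,\dd s$. For constants $\alpha\in(0,1]$ and $L_\Sigma,c_->0$, with probability tending to one,
\[
\norm{\overline\Sigma(k)-\Sigma_\tau}_{\max}\le L_\Sigma(k/n)^\alpha\quad(k\in\calK_n),\qquad
\min_j\Sigma_{jj,t}\ge c_-\quad(t\in I^{\max}).
\]
\end{assumption}

\begin{assumption}\label{ass:tuning}
With probability tending to one, all scales $s_{j,n}$ lie in a fixed interval $[\underline s,\overline s]\subset(0,\infty)$. Moreover,
\begin{equation}\label{eq:compat}
\log(\bar p\,k_{\max})=o(n^{1-2\varpi}),\qquad \vartheta_n^{1-r_0/2}=o(a_{k_{\max}}).
\end{equation}
For all large $n$, we have $v_n<c_-/2$ and $a_{k_{\min}}+(k_{\max}/n)^\alpha\le c_0$, where $c_0\in(0,1]$ is a sufficiently small constant.
\end{assumption}

\begin{theorem}\label{thm:uniform}
Under Assumptions~\ref{ass:jump}--\ref{ass:tuning}, there is a constant $C_1$ such that, with probability at least $1-e^{-x}-o(1)$,
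\[
\norm{\widehat\calR(k)-\calR}_{\max}\le C_1\{a_k+(k/n)^\alpha\}\qquad\text{for all }k\in\calK_n .
\]
\end{theorem}

The selected windows attain the rate
\[
\varepsilon_n=\min_{k\in\calK_n}\{a_k+(k/n)^\alpha\}+n^{-1/2}
\]
as soon as one grid point balances the two error terms.

\begin{corollary}\label{cor:lepski}
Suppose in addition that, for a constant $B\ge1$, some $k_0\in\calK_n$ satisfies
\begin{equation}\label{eq:balance}
B^{-1}a_{k_0}\le(k_0/n)^\alpha\le Ba_{k_0},
\end{equation}
and that $C_{\mathrm L}\ge(1+B)C_1$. Put $C_2=3BC_{\mathrm L}$. On the event of Theorem~\ref{thm:uniform},
\[
\norm{\widehat\calR\{\widehat k(A)\}-\calR}_A\le C_2\varepsilon_n\qquad\text{for all }A\subseteq\{1,\dots,p\}.
\]
\end{corollary}

The case $A=\varnothing$ already gives the marginal screening result \cite[Theorem~2]{Zhu}. Indeed, if every nonzero $|r_j|$ exceeds $2C_2\varepsilon_n$, then each index in $\supp(r)$ has a larger estimated score than each index outside it.

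\subsection{Regression-support screening}

\begin{assumption}\label{ass:sparse}
There are deterministic $\bar s_n$, $\underline a_n>0$ and $\overline F_n\in[0,1]$, and a constant $\phi_->0$, such that, with probability tending to one,
\[
|S|\le\bar s_n,\qquad \min_{j\in S}|\theta_j|\ge\underline a_n,\qquad \theta^\top R\theta\le\overline F_n,\qquad
\min_{1\le|U|\le q_n+\bar s_n}\lambda_{\min}(R_{UU})\ge\phi_- .
\]
\end{assumption}

Since $R$ has unit diagonal, $\phi_-\le1$. The first proposition converts entrywise error into score error.

\begin{proposition}\label{prop:stability}
Let $\calR$ and $\widehat\calR$ be positive semidefinite $\bar p\times\bar p$ matrices with diagonal entries at most one, and define the scores from their blocks as above. Let $q\ge1$, $\phi\in(0,1]$ and $|A|\le q$, with $\lambda_{\min}(R_{AA})\ge\phi$ if $A\neq\varnothing$. If $\norm{\widehat\calR-\calR}_A\le\eta\le\phi/(2q)$, then $\widehat R_{AA}$ is nonsingular for $A\ne\varnothing$, and
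\[
|\widehat\zeta_{j\mid A}-\zeta_{j\mid A}|\le 5q\eta/\phi\qquad\text{for all }j\in\{1,\dots,p\}\setminus A .
\]
\end{proposition}

The second proposition limits how long a greedy path can miss part of the support.

\begin{proposition}\label{prop:count}
Let $\xi_1,\dots,\xi_p$ be unit vectors in a Euclidean space, and let $f=\sum_{j\in S}\theta_j\xi_j$ with $a=\min_{j\in S}|\theta_j|>0$. Let $A_0\subseteq\dots\subseteq A_L$ be index sets with $S\not\subseteq A_L$. Suppose that the Gram matrix of $(\xi_j)_{j\in A_L\cup S}$ has smallest eigenvalue at least $\phi>0$. Let $g_t$ be the residual of $f$ after orthogonal projection on the span of $(\xi_j)_{j\in A_t}$, and put
\[
h_t=\max_{j\in S}|\langle g_t,\xi_j\rangle| .
\]
\begin{enumerate}
\item[\textup{(a)}] For every $t\le L$, we have $h_t\ge\phi a$.
\item[\textup{(b)}] Let $\kappa\in(0,1]$. If, for every $t<L$, some $j\in A_{t+1}$ has $|\langle g_t,\xi_j\rangle|\ge\kappa h_t$, then
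\[
\kappa^2L<\min\left\{\frac{\norm f^2}{\phi^2a^2},\ \frac{4|S|}{\phi}\right\}.
\]
\end{enumerate}
\end{proposition}

The first bound in (b) is the explained-variance count of \cite{Zhu}. The second replaces the grouping argument. We can now state the main theorem.

\begin{theorem}\label{thm:main}
Suppose that the conditions of Corollary~\ref{cor:lepski} and Assumption~\ref{ass:sparse} hold, and that
\begin{equation}\label{eq:conditions}
L_n\ge\min\left\{\frac{4\overline F_n}{\phi_-^2\underline a_n^2},\ \frac{16\bar s_n}{\phi_-}\right\},\qquad
2C_2q_n\varepsilon_n\le\phi_-,\qquad
20C_2q_n\varepsilon_n\le\phi_-^2\underline a_n .
\end{equation}
Then, with probability at least $1-e^{-x}-o(1)$, we have
\[
S\subseteq\widehat S_{\mathrm{PR}},
\]
and $\widehat R_{AA}\{\widehat k(A)\}$ is nonsingular whenever $1\le|A|\le q_n$.
\end{theorem}

\begin{remark}\label{rem:comparison}
Theorem~\ref{thm:main} contains \cite[Theorem~4]{Zhu}, as the following comparison shows.

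Assumptions~\ref{ass:jump}, \ref{ass:smooth} and \ref{ass:sparse} are the three assumptions of \cite{Zhu}, less two unused bounds, on $b$ and on the variances. Assumption~\ref{ass:tuning} collects the scale, floor and grid conditions of that paper, except that \eqref{eq:compat} replaces
\[
\log(e\bar p\,k_{\max}M_n)+x=o(n^{1-2\varpi}),\qquad
M_n^{1/2}\vartheta_n^{1-r_0/2}+M_n\vartheta_n^{2-r_0}=o(a_{k_{\max}}+n^{-1/2}).
\]
These imply \eqref{eq:compat}, because $n^{-1/2}\le a_{k_{\max}}$. The grid in \cite{Zhu} has a point within a fixed factor of the solution of $(k/n)^\alpha=\sqrt{\Lambda/k}$. This gives \eqref{eq:balance}, because $a_k\le c_0\le1$ forces
\begin{equation}\label{eq:radius}
\sqrt{\Lambda/k}\le a_k\le2\sqrt{\Lambda/k}\qquad(k\in\calK_n).
\end{equation}

In place of \eqref{eq:conditions}, the theorem in \cite{Zhu} requires
\begin{gather*}
L_n\ge\left\lceil\min\left\{\frac{4\overline F_n}{\phi_-^2\underline a_n^2},\ \frac{16\bar s_n}{\phi_-}\log\Bigl(1+\frac{8\bar s_n}{\phi_-}\Bigr)\right\}\right\rceil,\qquad q_n\le k_{\min},\\
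q_n\varepsilon_n\le c_{\mathrm{stab}}\phi_-,\qquad
\phi_-\underline a_n\ge4C_\Delta(\sqrt{q_n}+q_n)\varepsilon_n ,
\end{gather*}
for a sufficiently small $c_{\mathrm{stab}}$ and a sufficiently large $C_\Delta$. As in the original proof, these two constants depend on the constant in the Lepski bound. Any $c_{\mathrm{stab}}\le1/(2C_2)$ and $C_\Delta\ge5C_2/\phi_-$ give the last two inequalities in \eqref{eq:conditions}. The first follows when $\bar s_n\ge1$, since the logarithm is then at least $\log9$. When $\bar s_n<1$, the support is empty on the event in Assumption~\ref{ass:sparse}, and that inequality is not used.

Zhu also obtains a count with the factor $\log(1+8\phi_+/\phi_-)$ under the extra hypothesis $\norm R_{\mathrm{op}}\le\phi_+$. Since $\phi_+\ge1$, this version is contained in Theorem~\ref{thm:main} too.
\end{remark}

\section{Conclusions}\label{sec:conclusions}

The sure screening property of PR-SISIS follows from a uniform correlation bound, a bilinear identity for the score error, and an integral that counts the updates. The count involves only the lower sparse eigenvalue. For a fixed block size, a list of order $\bar s_n$ is therefore long enough even when $\norm R_{\mathrm{op}}$ grows with $p$, as it does under a factor structure.

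\bigskip
\begin{center}{\Large Supplement}\end{center}
\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand\thesection{S.\arabic{section}}
\renewcommand\theequation{S.\arabic{equation}}

\section{Proof of Theorem~\ref{thm:uniform} and Corollary~\ref{cor:lepski}}

We use three textbook facts of stochastic calculus. For a continuous local martingale $M$ starting at zero, $\exp(M-\langle M\rangle/2)$ is a supermartingale. For two such processes with bounded quadratic variations, $M$, $M'$ and $MM'-\langle M,M'\rangle$ are martingales. Finally, a nonnegative predictable function has the same expected integral against $\mu$ as against $\nu$.

Assumptions~\ref{ass:jump}--\ref{ass:tuning} are in force, and no constant $C$ below depends on $c_0$. For $i\in I_{k_{\max}}$, let $T_i=((i-1)\Delta_n,i\Delta_n]$ and $N_i=\Delta_i^nZ^c$. Write $\E_{i-1}$ for conditional expectation at time $(i-1)\Delta_n$.

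The supermartingale property gives $\E_{i-1}e^{uN_{ij}}\le e^{u^2K\Delta_n/2}$ for all real $u$. Averaging over a centered normal $u$ with variance $1/(2K\Delta_n)$ yields
\begin{equation}\label{eq:moment}
\E_{i-1}\exp\{N_{ij}^2/(4K\Delta_n)\}\le\sqrt2 .
\end{equation}
Both lemmas rest on this bound.

\begin{lemma}\label{lem:continuous}
With probability at least $1-e^{-x}$,
\[
\Bigl\lVert\frac1{k\Delta_n}\sum_{i\in I_k}N_iN_i^\top-\overline\Sigma(k)\Bigr\rVert_{\max}\le12Ka_k\qquad\text{for all }k\in\calK_n .
\]
\end{lemma}

\begin{proof}
Fix $j,j'$ and set $Q_i=(N_{ij}N_{ij'}-\int_{T_i}\Sigma_{jj',s}\,\dd s)/(4K\Delta_n)$. Then $\E_{i-1}Q_i=0$ and
\[
|Q_i|\le\frac14+\frac{N_{ij}^2+N_{ij'}^2}{8K\Delta_n}.
\]
By \eqref{eq:moment} and Cauchy--Schwarz, $\E_{i-1}e^{|Q_i|}\le\sqrt2\,e^{1/4}<2$. For $|u|\le1$ we have $e^{uy}\le1+uy+u^2e^{|y|}$, and hence $\E_{i-1}e^{uQ_i}\le e^{2u^2}$. Iterate over $i\in I_k$, and apply Markov's inequality with $u=\pm\sqrt{\Lambda/k}\in[-1,1]$. This gives
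\[
\Pp\Bigl(\Bigl|\sum_{i\in I_k}Q_i\Bigr|>3\sqrt{k\Lambda}\Bigr)\le2e^{2\Lambda-3\Lambda}=2e^{-\Lambda}.
\]
A union bound over $j,j',k$ finishes the proof, since $2\bar p^2M_ne^{-\Lambda}\le e^{-x}$.
\end{proof}

\begin{lemma}\label{lem:truncation}
With probability tending to one,
\[
\sum_{i\in I_{k_{\max}}}\norm{\widetilde\Delta_i^nZ-N_i}_\infty^2\le C\Lambda\Delta_n .
\]
\end{lemma}

\begin{proof}
If $|m|\le\vartheta/2$, then for every real $y$,
\begin{equation}\label{eq:pathwise}
\bigl|(m+y)\ind_{\{|m+y|\le\vartheta\}}-m\bigr|\le|y|\wedge2\vartheta .
\end{equation}
Indeed, when $|m+y|\le\vartheta$, the left side is $|y|\le3\vartheta/2$. Otherwise it is $|m|\le\vartheta/2<|y|$.

By \eqref{eq:moment} and \eqref{eq:compat},
\[
\Pp\Bigl(\max_{i,j}|N_{ij}|>\tfrac12\alpha_0\underline s\,\vartheta_n\Bigr)
\le\sqrt2\,\bar p\,k_{\max}\exp\Bigl(-\frac{\alpha_0^2\underline s^2n^{1-2\varpi}}{16K}\Bigr)\to0 .
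\]
Thus, with probability tending to one, \eqref{eq:pathwise} applies to all $i,j$ with $m=N_{ij}$ and $\vartheta=\vartheta_{j,n}\le\alpha_0\overline s\,\vartheta_n$. Since $r_0<1$, the jumps on $I^{\max}$ are summable, and
\[
\Delta_i^nZ-N_i=\int_{T_i}b'_s\,\dd s+\int_{T_i}\!\int\delta\,\dd\mu .
\]
With $J_i=\vartheta_n\wedge\int_{T_i}\!\int\norm\delta_\infty\,\dd\mu$, we obtain
\begin{equation}\label{eq:perturbation}
\norm{\widetilde\Delta_i^nZ-N_i}_\infty\le K\Delta_n+CJ_i .
\end{equation}

The map $y\mapsto y\wedge\vartheta_n$ is subadditive on $[0,\infty)$ and is at most $\vartheta_n^{1-r_0}(y^{r_0}\wedge1)$. Therefore
\[
J_i^2\le\vartheta_nJ_i\le\vartheta_n^{2-r_0}\int_{T_i}\!\int\bigl(\norm\delta_\infty^{r_0}\wedge1\bigr)\,\dd\mu ,
\qquad \E J_i^2\le K\Delta_n\vartheta_n^{2-r_0}.
\]
Markov's inequality, \eqref{eq:radius} and \eqref{eq:compat} now give
\[
\Pp\Bigl(\sum_{i\in I_{k_{\max}}}J_i^2>\Lambda\Delta_n\Bigr)
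\le\frac{Kk_{\max}\vartheta_n^{2-r_0}}{\Lambda}\le\frac{4K\vartheta_n^{2-r_0}}{a_{k_{\max}}^2}\to0 .
\]
Square and sum \eqref{eq:perturbation}, using $k_{\max}\Delta_n^2\le\Lambda\Delta_n$ for the drift.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Work on the events of the two lemmas and of Assumption~\ref{ass:smooth}, and fix $k\in\calK_n$. Define vectors in $\mathbb R^k$ by
\[
z_j=(k\Delta_n)^{-1/2}(N_{ij})_{i\in I_k},\qquad
\widetilde z_j=(k\Delta_n)^{-1/2}(\widetilde\Delta_i^nZ_j)_{i\in I_k}.
\]
Lemma~\ref{lem:continuous} gives $\norm{z_j}^2\le13K$. Lemma~\ref{lem:truncation} gives $\norm{\widetilde z_j-z_j}\le C\sqrt{\Lambda/k}\le Ca_k$. Since $a_k\le1$ and $\widehat\Sigma_{jj'}(k)=\langle\widetilde z_j,\widetilde z_{j'}\rangle$, Cauchy--Schwarz yields $|\widehat\Sigma_{jj'}(k)-\langle z_j,z_{j'}\rangle|\le Ca_k$. Together with Lemma~\ref{lem:continuous} and Assumption~\ref{ass:smooth}, this shows that
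\begin{equation}\label{eq:covariance}
\norm{\widehat\Sigma(k)-\overline\Sigma(k)}_{\max}+\norm{\overline\Sigma(k)-\Sigma_\tau}_{\max}\le C\{a_k+(k/n)^\alpha\}\le Cc_0 .
\end{equation}

The diagonal entries of $\overline\Sigma(k)$ are at least $c_-$. For small $c_0$, those of $\widehat\Sigma(k)$ and $\Sigma_\tau$ are therefore at least $c_-/2>v_n$, so the floor has no effect. Let $H$ move linearly from $\Sigma_\tau$ to $\widehat\Sigma(k)$ in unit time. It remains positive semidefinite, so $\rho=H_{jj'}(H_{jj}H_{j'j'})^{-1/2}$ stays in $[-1,1]$. Its derivative satisfies
\[
|\dot\rho|=\left|\frac{\dot H_{jj'}}{(H_{jj}H_{j'j'})^{1/2}}-\frac\rho2\Bigl(\frac{\dot H_{jj}}{H_{jj}}+\frac{\dot H_{j'j'}}{H_{j'j'}}\Bigr)\right|
\le\frac4{c_-}\norm{\widehat\Sigma(k)-\Sigma_\tau}_{\max}.
\]
Integrating and using \eqref{eq:covariance} proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lepski}]
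For a grid point $\ell\le k_0$, we have $(\ell/n)^\alpha\le Ba_{k_0}\le Ba_\ell$. Theorem~\ref{thm:uniform} then gives $\norm{\widehat\calR(\ell)-\calR}_A\le C_{\mathrm L}a_\ell$. By the triangle inequality, $k_0$ passes the test in \eqref{eq:lepski}, so $\widehat k(A)\ge k_0$. Comparing these two windows,
\[
\norm{\widehat\calR\{\widehat k(A)\}-\calR}_A\le C_{\mathrm L}\{a_{\widehat k(A)}+a_{k_0}\}+C_{\mathrm L}a_{k_0}\le3C_{\mathrm L}a_{k_0}.
\]
Finally, $a_k\ge a_{k_0}$ for $k\le k_0$, and $(k/n)^\alpha\ge a_{k_0}/B$ for $k\ge k_0$. Hence $a_{k_0}\le B\varepsilon_n$.
\end{proof}

\section{Proof of Proposition~\ref{prop:stability}}

\begin{proof}
The case $A=\varnothing$ is immediate. Otherwise $\norm{\widehat R_{AA}-R_{AA}}_{\mathrm{op}}\le q\eta\le\phi/2$, so $\lambda_{\min}(\widehat R_{AA})\ge\phi/2$. Define $u,w\in\mathbb R^{\bar p}$ by
\[
u_j=1,\quad u_A=-R_{AA}^{-1}R_{Aj},\qquad\qquad w_{\bar p}=1,\quad w_A=-\widehat R_{AA}^{-1}\widehat r_A,
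\]
with all other entries zero. Both $\calR u$ and $\widehat\calR w$ vanish on $A$. Consequently $u^\top\widehat\calR w=\widehat\zeta_{j\mid A}$ and $u^\top\calR w=\zeta_{j\mid A}$, and
\[
|\widehat\zeta_{j\mid A}-\zeta_{j\mid A}|=|u^\top(\widehat\calR-\calR)w|\le\eta\norm u_1\norm w_1 .
\]
Since $0\le u^\top\calR u=\calR_{jj}-u_A^\top R_{AA}u_A$, we have $\norm{u_A}^2\le1/\phi$. In the same way, $\norm{w_A}^2\le2/\phi$. As $q/\phi\ge1$,
\[
\norm u_1\norm w_1\le\bigl(1+\sqrt{q/\phi}\bigr)\bigl(1+\sqrt{2q/\phi}\bigr)\le5q/\phi .\qedhere
\]
\end{proof}

\section{Proof of Proposition~\ref{prop:count}}\label{sec:proof-count}

\begin{proof}
Put $G_t=\norm{g_t}^2$. The residual $g_t$ is a combination of $(\xi_j)_{j\in A_t\cup S}$, with coefficient $\theta_j$ at each $j\in S\setminus A_t$. It is orthogonal to $\xi_j$ for $j\in A_t$. Hence
\begin{equation}\label{eq:two}
\phi\sum_{j\in S\setminus A_t}\theta_j^2\ \le\ G_t=\langle g_t,f\rangle\ \le\ h_t\sum_{j\in S\setminus A_t}|\theta_j| .
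\end{equation}
These sums are nonempty, so $G_L>0$. Since $\theta_j^2\ge a|\theta_j|$, part (a) follows.

For part (b), let $j\in A_{t+1}$ be the index in the hypothesis. The residual $g_{t+1}$ is no longer than $g_t-\langle g_t,\xi_j\rangle\xi_j$, so
\begin{equation}\label{eq:gain}
D_t:=G_t-G_{t+1}\ge\kappa^2h_t^2 .
\end{equation}
Summing over $t<L$ gives $\kappa^2L\phi^2a^2\le G_0-G_L<\norm f^2$, which is the first bound.

For the second, write $G_t=2G_t-G_t$ and apply both sides of \eqref{eq:two}:
\[
G_t\le\Psi(h_t),\qquad\text{where}\quad\Psi(h)=\sum_{j\in S}\bigl(2h|\theta_j|-\phi\theta_j^2\bigr)_+ .
\]
The function $\Psi$ is nondecreasing and does not depend on $t$. The steps with $h_t\le h$ cannot together remove more than was left at the first of them, so
\[
\sum_{t<L:\ h_t\le h}D_t\le\{\Psi(h)-G_L\}_+\qquad(h>0).
\]
Integrate this against $2h^{-3}\,\dd h$, noting that $\int_{h_t}^\infty2h^{-3}\,\dd h=h_t^{-2}$. By \eqref{eq:gain} and $G_L>0$,
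\[
\kappa^2L\le\sum_{t<L}\frac{D_t}{h_t^2}
<\int_0^\infty\frac{2\Psi(h)}{h^3}\,\dd h
=\sum_{j\in S}\int_{\phi|\theta_j|/2}^\infty\Bigl(\frac{4|\theta_j|}{h^2}-\frac{2\phi\theta_j^2}{h^3}\Bigr)\dd h
=\sum_{j\in S}\Bigl(\frac8\phi-\frac4\phi\Bigr)=\frac{4|S|}\phi .\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\begin{proof}
The events in Theorem~\ref{thm:uniform} and Assumption~\ref{ass:sparse} occur together with probability at least $1-e^{-x}-o(1)$. Fix an outcome in both. By Corollary~\ref{cor:lepski} and \eqref{eq:conditions}, Proposition~\ref{prop:stability} applies to every $|A|\le q_n$, with $q=q_n$, $\phi=\phi_-$ and $\eta=C_2\varepsilon_n$. It gives the nonsingularity assertion and
\begin{equation}\label{eq:score}
|\widehat\zeta_{j\mid A}-\zeta_{j\mid A}|\le\phi_-\underline a_n/4\qquad(j\notin A).
\end{equation}
In particular, Algorithm~\ref{alg} performs all $L_n$ updates. Each update adds an index with the largest absolute sample score.

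Suppose that $S\not\subseteq A_{L_n}$. Choose unit vectors $\xi_1,\dots,\xi_p$ with Gram matrix $R$, and put $f=\sum_{j\in S}\theta_j\xi_j$. Then $\norm f^2=\theta^\top R\theta\le\overline F_n$, and $\langle f,\xi_j\rangle=r_j$ by \eqref{eq:identification}. Since $|A_{L_n}\cup S|\le q_n+\bar s_n$, we are in the setting of Proposition~\ref{prop:count} with $\phi=\phi_-$. The projection formula gives $\langle g_t,\xi_j\rangle=\zeta_{j\mid A_t}$ for $j\notin A_t$.

By part (a), $h_t\ge\phi_-\underline a_n>0$, so the maximum defining $h_t$ is attained outside $A_t$. By \eqref{eq:score}, the index $j\in A_{t+1}\setminus A_t$ with the largest absolute sample score satisfies
\[
|\langle g_t,\xi_j\rangle|\ge h_t-\phi_-\underline a_n/2\ge h_t/2 .
\]
Part (b) with $\kappa=1/2$ yields
\[
L_n<\min\left\{\frac{4\overline F_n}{\phi_-^2\underline a_n^2},\ \frac{16\bar s_n}{\phi_-}\right\},
\]
contrary to \eqref{eq:conditions}. Hence $S\subseteq A_{L_n}=\widehat S_{\mathrm{PR}}$.
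\end{proof}

\end{document}
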